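\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{esem}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Irreducible symplectic pairs]{Irreducible symplectic pairs from blow-ups of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J32, 14M25, 14F35}
\keywords{log Calabi--Yau pairs, irreducible symplectic pairs, fundamental groups}

\begin{abstract}
We prove that in every even dimension at least $4$ there are infinitely many irreducible holomorphic symplectic pairs up to deformation and symplectic birational equivalence. We also show that the fundamental groups of their open parts are exactly the finite abelian groups, and that every finite group occurs once singularities are allowed along the boundary.
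\end{abstract}

\maketitle

\section{Introduction and main results}

A \textit{log Calabi--Yau pair} $(X,D)$ will consist of a connected complex projective manifold $X$ and a reduced simple normal crossing divisor $D$ such that $K_X+D\sim 0$. We call $D$ the \textit{boundary} and $U:=X\setminus D$ the \textit{open part} of the pair.

When $D=0$, a finite \'etale cover of $X$ is a product of an abelian variety, of Calabi--Yau manifolds and of irreducible symplectic manifolds. Factors of the last kind are subject to two strong restrictions:
\begin{enumerate}
\item they are simply connected;
\item they are expected to form finitely many deformation classes in each dimension. A complete classification for $b_2\geq 5$ has been announced in \cite{EM}.
\end{enumerate}

When $D\neq 0$ there is no such decomposition. As a first step towards a structure theory, Guenancia has proposed logarithmic versions of the irreducible factors (Definition 1.1 of \cite{Gu}).

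\begin{defn}
Let $(X,D)$ be a log Calabi--Yau pair with $D\neq 0$ and $\dim(X)\geq 2$.
\begin{enumerate}
\item It is \textit{irreducible Calabi--Yau} (ICY) if $H^0(X,\Omega^p_X(\log D))=0$ for $0<p<\dim(X)$.
\item It is \textit{irreducible holomorphic symplectic} (IHS) if there is an everywhere nondegenerate section $\sigma$ of $\Omega^2_X(\log D)$ such that
$$\bigoplus_p H^0(X,\Omega^p_X(\log D))=\C[\sigma].$$
\end{enumerate}
\end{defn}

There is a singular version as well (Definition 2.2 of \cite{Gu}). A log canonical pair with reduced boundary and $K_X+D\sim 0$ is IHS if, on each of its finite quasi-\'etale covers, the reflexive logarithmic forms are generated by a symplectic form. We will speak of \textit{singular IHS pairs} in this case. Without this adjective, $X$ is smooth and $D$ has simple normal crossings.

\begin{oss}\label{oss:known}
Let $(X,D)$ be ICY or IHS. By Theorems A and C of \cite{Gu}, the manifold $X$ is rationally connected, $T_X(-\log D)$ is stable, and $\pi_1(U)$ has no complex linear representation with infinite image. In fact $\pi_1(U)$ is finite: see Remark 2.11 of \cite{Gu} and the two works quoted there. It need not be trivial (Remark 2.6 of \cite{Gu}).
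\end{oss}

ICY pairs are easy to produce. IHS pairs are described in \cite{Gu} as harder to find, like their compact counterparts, and the basic examples there come from Hilbert schemes of points on del Pezzo surfaces.

This raises the question of what remains of (1) and (2) in the presence of a boundary. Which finite groups occur as $\pi_1(U)$? Are there finitely many kinds of IHS pairs in each dimension? We answer both questions.

\subsection{Notation and main results of the paper}

Suitable blow-ups of an IHS pair are again IHS (Lemma A.5 of \cite{Gu}), so a finiteness statement has to take birational maps into account.

\begin{defn}
We call \textit{equivalence} the relation on IHS pairs generated by the following two operations:
\begin{enumerate}
\item birational maps $\varphi:X\dashrightarrow X'$ such that $\varphi^*\sigma'$ is a constant multiple of $\sigma$;
\item passing from one fiber to another in a smooth projective family of IHS pairs over a connected smooth base, whose boundary has relative simple normal crossings.
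\end{enumerate}
\end{defn}

A \textit{stratum} of $(X,D)$ is either $X$ or a connected component of an intersection of components of $D$. A zero-dimensional stratum will be called a \textit{corner}, and a pair having a corner will be called \textit{maximal}.

Let $\omega$ be a nondegenerate integral alternating form on a lattice of rank $2n$. After dividing $\omega$ by the greatest common divisor of its values, its elementary divisors are positive integers $1=d_1\,|\,d_2\,|\cdots|\,d_n$. We call such a sequence $(d_1,\dots,d_n)$ a \textit{type}.

At a corner $p$ of an IHS pair of dimension $2n$, the double residues of $\sigma$ define an alternating form $\omega_p$ on $\Z^{2n}$. Our first result extracts an invariant from it.

\begin{thm}\label{thm:type}
Let $(X,D)$ be a maximal IHS pair.
\begin{enumerate}
\item For every corner $p$, the form $\omega_p$ is a multiple of a nondegenerate integral form, whose type does not depend on $p$. We call it the type of $(X,D)$.
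\item Every IHS pair equivalent to $(X,D)$ is maximal and has the same type.
\end{enumerate}
\end{thm}

This is proved in section 2. In section 3 we prove the main result of the paper.

\begin{thm}\label{thm:main}
Let $n\geq 1$, let $(d_1,\dots,d_n)$ be a type, and let $A$ be a finite abelian group generated by at most $2n-1$ elements. There is a maximal IHS pair $(X,D)$ of dimension $2n$ and type $(d_1,\dots,d_n)$ such that $\pi_1(X\setminus D)\simeq A$.

In particular, in every even dimension at least $4$ there are infinitely many pairwise inequivalent IHS pairs with simply connected open part.
\end{thm}

The pairs are blow-ups of toric varieties along subtori of the boundary. This is the description of cluster varieties \cite{FG} given by Gross, Hacking and Keel \cite{GHK}, and we claim no novelty for the construction itself. Our computation of the logarithmic forms is close to results of Lam and Speyer \cite{LS} on the cohomology of acyclic cluster varieties. We obtain it, for any set of centers, as a computation of invariants of a Lie algebra.

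Section 4 completes the picture for fundamental groups.

\begin{thm}\label{thm:groups}
\leavevmode
\begin{enumerate}
\item Let $(X,D)$ be an ICY or IHS pair, and let $c$ be the codimension of a minimal stratum. Then $\pi_1(X\setminus D)$ is abelian and is generated by $c$ elements.
\item A group is the fundamental group of the open part of an IHS pair if and only if it is finite abelian.
\item Every finite group is isomorphic to $\pi_1(X\setminus D)$ for a singular IHS pair $(X,D)$ such that $X\setminus D$ is smooth.
\end{enumerate}
\end{thm}

The proof of (1) shows that every finite quotient of $\pi_1(U)$ is an inertia group. The finiteness recalled in Remark \ref{oss:known} is only used to pass from finite quotients to $\pi_1(U)$ itself. The main tool is Koll\'ar's theorem on $\mathbb{P}^1$-links \cite{Ko}. Fundamental groups of Calabi--Yau pairs were studied through the strata of the boundary by Koll\'ar and Xu \cite{KX}.

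\begin{oss}
We point out the limits of these results.
\begin{enumerate}
\item They say nothing about finiteness when $D=0$.
\item The pairs of Theorem \ref{thm:main} are distinguished by $\sigma$ and not by $\sigma^n$. Each of them is crepant birational to a toric pair.
\item In a fixed dimension $2n$, we do not decide whether an abelian group needing exactly $2n$ generators can occur.
\end{enumerate}
\end{oss}

\section{Deformations and birational maps of symplectic pairs}

Section 2.1 recalls how the minimal strata of a log Calabi--Yau pair are related to each other. In section 2.2 we define the residue forms and study them under birational maps. Section 2.3 contains the proof of Theorem \ref{thm:type}.

\subsection{Minimal strata}

If $V$ is a stratum of a log Calabi--Yau pair $(X,D)$, we let $D_V$ be the divisor cut on $V$ by the components of $D$ not containing $V$. By adjunction $(V,D_V)$ is a log Calabi--Yau pair. In particular, a minimal stratum has trivial canonical bundle.

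The following is the smooth case of Proposition 4.37 and Theorem 4.40 of \cite{Ko}.

\begin{prop}\label{prop:link}
Let $(X,D)$ be a log Calabi--Yau pair.
\begin{enumerate}
\item If $D$ is disconnected, it has exactly two irreducible components $W_1$ and $W_2$. There is then a dominant rational map $X\dashrightarrow R$ whose general fibers are rational curves, and whose restrictions to $W_1$ and $W_2$ are birational.
\item Any two minimal strata are joined by a chain of minimal strata in which two consecutive members $W_1,W_2$ satisfy $D_V=W_1\sqcup W_2$ for some stratum $V$.
\end{enumerate}
\end{prop}

It follows that all minimal strata have the same dimension.

\subsection{Residue forms}

Let $\sigma$ be a rational $2$-form on a variety of dimension $2n$. By a \textit{model} of $\sigma$ we mean a smooth projective birational model $X$, together with a simple normal crossing divisor $D$ such that $\sigma\in H^0(X,\Omega^2_X(\log D))$. We do not require $K_X+D\sim 0$. If a model exists, then $\sigma$ is closed \cite{De}.

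Let $p$ be a corner of a model, and let $z_1,\dots,z_{2n}$ be local equations of the components of $D$ through $p$. Write
$$\sigma=\sum_{i<j}a_{ij}(z)\,\frac{dz_i}{z_i}\wedge\frac{dz_j}{z_j}.$$

\begin{defn}
The \textit{residue form} $\omega_p$ is the alternating form on $\Z^{2n}$ with coefficients $a_{ij}(p)$. The corner $p$ is \textit{nondegenerate} if $\omega_p$ is nondegenerate.
\end{defn}

Let $B_p^*\simeq(\Delta^*)^{2n}$ be the complement of $D$ in a small polydisc around $p$. Then $\Z^{2n}=H_1(B_p^*,\Z)$, and $(2\pi i)^2\omega_p$ is the class of $\sigma$ in $H^2(B_p^*,\C)$.

\begin{lem}\label{lem:bir}
The set of isomorphism classes of the residue forms at the nondegenerate corners does not depend on the model of $\sigma$.
\end{lem}

\begin{proof}
\textit{Step 1: pushing corners down.} Let $f:(X',D')\to(X,D)$ be a birational morphism of models with $f^{-1}(D)\subseteq D'$. Let $p'$ be a nondegenerate corner of $X'$, and set $p:=f(p')$. We show that $p$ is a corner and that $\omega_p\simeq\omega_{p'}$.

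As $\sigma$ is nondegenerate at $p'$, the map
$$f^*\Omega^1_X(\log D)\longrightarrow\Omega^1_{X'}(\log D')$$
is an isomorphism at $p'$. A holomorphic $1$-form vanishes at $p'$ as a section of $\Omega^1_{X'}(\log D')$. If $p$ were not a corner, a local frame of $\Omega^1_X(\log D)$ at $p$ would contain a holomorphic form. Hence $p$ is a corner.

We may therefore write $f^*z_i=u_i\prod_j(z'_j)^{b_{ij}}$, where the $u_i$ are units. The matrix $b=(b_{ij})$ represents the map above at $p'$, so $\det(b)\neq 0$. After multiplying the $z'_j$ by analytic units, we may then suppose that $u_i=1$ for all $i$. Near $p'$ the map $f$ is now monomial, of degree $|\det(b)|$. Since $f$ is birational, $b$ is invertible over $\Z$, and it identifies $\omega_{p'}$ with $\omega_p$.

\textit{Step 2: lifting corners.} Blow up a smooth center having normal crossings with $D$, and add the exceptional divisor to the boundary. Near a corner $p$ the center is either empty or a stratum. Hence there is a corner over $p$ at which the blow-up is a unimodular monomial map. Its residue form is isomorphic to $\omega_p$.

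\textit{Step 3: conclusion.} Let $(X_1,D_1)$ and $(X_2,D_2)$ be two models. By Hironaka's theorem there is a sequence $X_3\to X_1$ of blow-ups as in Step 2 with two properties. The induced map $X_3\to X_2$ is a morphism, and the union of the boundary of $X_3$ with the preimage of $D_2$ has simple normal crossings. A nondegenerate corner of $X_1$ lifts to $X_3$ by Step 2, and descends to $X_2$ by Step 1. We conclude by symmetry.
\end{proof}

\subsection{The proof of Theorem \ref{thm:type}}

All corners of an IHS pair are nondegenerate, since $\sigma$ is nondegenerate as a logarithmic form.

\begin{proof}[Proof of Theorem \ref{thm:type}]
\textit{Step 1: $\omega_p$ is a multiple of an integral form.} By \cite{De} we have
$$F^2H^2(U,\C)=H^0(X,\Omega^2_X(\log D))=\C\sigma.$$
The restriction $\rho:H^2(U,\C)\to H^2(B_p^*,\C)$ is given by double residues, so it factors through $\mathrm{Gr}^W_4H^2(U,\C)$. This quotient is of type $(2,2)$, so $F^2$ maps onto it. The image of $\rho$ is therefore the line spanned by $\omega_p$. As $\rho$ is defined over $\Q$, so is this line.

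\textit{Step 2: the type does not depend on $p$.} By Proposition \ref{prop:link} it suffices to compare two corners $p,q$ such that $D_V=p+q$ for a stratum $V\simeq\mathbb{P}^1$. The complement of $D$ in a tubular neighborhood of $V$ is homotopy equivalent to an $(S^1)^{2n-1}$-bundle over $V\setminus\{p,q\}\simeq\C^*$. The inclusions of $B_p^*$ and of $B_q^*$ in it are homotopy equivalences. Restricting the class of $\sigma$ to both, we get $\omega_p\simeq\omega_q$. This proves (1).

\textit{Step 3: invariance.} For birational maps this is Lemma \ref{lem:bir}. Consider now a family of IHS pairs whose boundary has relative simple normal crossings. The corners form a finite \'etale cover of the base. Since $h^0(\Omega^2(\log D))=1$ on each fiber, the symplectic form can locally be chosen holomorphically in the parameter. Hence the point $[\omega_p]\in\mathbb{P}(\wedge^2\C^{2n})$ varies continuously. By Step 1 it is always rational, so it is locally constant.
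\end{proof}

\begin{oss}\label{oss:hilb}
Let $(S,C)$ be a log Calabi--Yau surface with $C$ smooth, and let $\sigma$ be the induced $2$-form on $S^{[n]}$. Then no model of $\sigma$ has a nondegenerate corner.

Indeed, suppose that one has. By Lemma \ref{lem:bir}, for every small Zariski open set $U'$ the class of $\sigma^n$ in $H^{2n}(U',\C)$ is not in $W_{4n-1}$. We may take $U'$ to have a finite \'etale cover which is open in $(S\setminus C)^n$. On this cover the class of $\sigma^n$ lies in $W_{3n}$, because $H^2(S\setminus C)$ has weights at most $3$. This is impossible, as the pull-back is injective and strict for the weight filtration.

Thus no maximal IHS pair is equivalent to a pair obtained from such a Hilbert scheme.
\end{oss}

\section{Irreducible symplectic pairs of every type}

In this section we prove Theorem \ref{thm:main}. The pairs are constructed in section 3.1, where we also compute their fundamental groups. Their logarithmic forms are determined in section 3.2.

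\subsection{The construction}

Let $N$ be a lattice of rank $2n$, $M$ its dual, and $T=N\otimes\C^*$. For $m\in M$ we let $\chi^m$ be the corresponding character. We identify $\wedge^pM_\C$ with the space of invariant $p$-forms on $T$, by sending $m$ to $d\chi^m/\chi^m$.

Fix a nondegenerate form $\omega\in\wedge^2M$ and a finite set $\V$ of primitive vectors of $N$. For $v\in\V$ let $m_v\in M$ be the primitive vector which is a positive multiple of $\omega(v,\cdot)$. Notice that $m_v(v)=0$.

\begin{lem}\label{lem:fan}
There is a smooth projective fan $\Sigma$ in $N_\R$ such that:
\begin{enumerate}
\item every $v\in\V$ spans a ray of $\Sigma$;
\item no cone contains two elements of $\V$;
\item no $m_v$ takes both signs on a cone.
\end{enumerate}
If a finite group acts on $N$ preserving $\omega$ and $\V$, then $\Sigma$ can be chosen invariant.
\end{lem}

\begin{proof}
Choose a finite invariant set of rational hyperplanes with zero intersection. We include the kernels of the $m_v$, enough hyperplanes to cut out each line $\R v$, and a hyperplane strictly separating any two elements of $\V$. The fan of this arrangement is the normal fan of a zonotope, so it is projective, and it satisfies (1)--(3). These conditions are preserved under refinement. An invariant smooth projective refinement exists by equivariant toric resolution (see \cite{CHS}).
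\end{proof}

Let $X_\Sigma$ be the toric variety of $\Sigma$, let $\partial$ be its toric boundary, and let $\partial_v$ be the component of $\partial$ corresponding to $v\in\V$. By (2) the $\partial_v$ are pairwise disjoint. By (3) the character $\chi^{m_v}$ extends to a morphism $\partial_v\to\mathbb{P}^1$. Choose $c_v\in\C^*$, and let $Z_v\subseteq\partial_v$ be the fiber over $c_v$.

Since $m_v$ is primitive, a one-parameter subgroup trivializes this morphism over $\C^*$, compatibly with the strata. Hence $Z_v$ is smooth, irreducible and transverse to the strata of $\partial_v$. Near a point of $Z_v$ there are thus local coordinates $x,y,t_1,t_2,\dots$ such that
$$\partial_v=\{x=0\},\qquad Z_v=\{x=y=0\},\qquad\partial=\{xt_1\cdots t_s=0\}.$$

\begin{defn}
We let $b:X_\V\to X_\Sigma$ be the blow-up of $\bigsqcup_{v\in\V}Z_v$. We let $E_v$ be the exceptional divisor over $Z_v$, and $D_\V$ the strict transform of $\partial$.
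\end{defn}

The local description shows that $D_\V$ has simple normal crossings, and that
\begin{equation}\label{eq:crepant}
K_{X_\V}+D_\V=b^*(K_{X_\Sigma}+\partial)\sim 0.
\end{equation}

\begin{lem}\label{lem:pi1}
The group $\pi_1(X_\V\setminus D_\V)$ is the quotient of $N$ by the subgroup generated by $\V$.
\end{lem}

\begin{proof}
The manifold $X_\V\setminus D_\V$ is the union of $T$ and of the smooth irreducible divisors $E_v\setminus D_\V$. Its fundamental group is then the quotient of $\pi_1(T)=N$ by the meridians of these divisors. The order of $\chi^m$ along $E_v$ is $m(v)$ for every $m\in M$, so the meridian of $E_v$ is $v$.
\end{proof}

\subsection{Logarithmic forms}

We identify $\mathrm{Sym}^2N_\C$ with the Lie algebra $\mathfrak{sp}(N_\C,\omega)$, by letting $v^2$ act as $u\mapsto\omega(v,u)v$. Let $\mathfrak{g}_\V$ be the Lie subalgebra generated by the $v^2$ for $v\in\V$.

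\begin{prop}\label{prop:forms}
For every $p$, restriction to $T$ gives
$$H^0(X_\V,\Omega^p_{X_\V}(\log D_\V))=(\wedge^pM_\C)^{\mathfrak{g}_\V}.$$
\end{prop}

\begin{proof}
A logarithmic $p$-form on $(X_\V,D_\V)$ gives a section of $\Omega^p_{X_\Sigma}(\log\partial)$ outside the $Z_v$, which have codimension $2$. This bundle is trivial with fiber $\wedge^pM_\C$, so the form is invariant. Conversely, as $\Omega^p_{X_\V}(\log D_\V)$ is locally free, a form $\alpha\in\wedge^pM_\C$ is a section of it if and only if it is regular at the general point of each $E_v$.

Fix $v$. Choose a basis $m_1,\dots,m_{2n}$ of $M$ such that $m_1(v)=1$, $m_2=m_v$, and $m_j(v)=0$ for $j\geq 2$. Write
$$\alpha=m_1\wedge m_2\wedge\alpha_1+m_1\wedge\alpha_2+m_2\wedge\alpha_3+\alpha_4,$$
where the $\alpha_i$ only involve $m_3,\dots,m_{2n}$.

At the general point of $E_v$ we have the coordinates
$$x=\chi^{m_1},\qquad w=\frac{\chi^{m_2}-c_v}{x},\qquad\chi^{m_3},\ \dots,\ \chi^{m_{2n}},$$
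and $E_v=\{x=0\}$. The forms $m_2,\dots,m_{2n}$ are regular there. So is
$$m_1\wedge m_2=\frac{dx\wedge dw}{c_v+xw}.$$
The form $m_1\wedge\alpha_2=\frac{dx}{x}\wedge\alpha_2$ has a pole unless $\alpha_2=0$.

Hence $\alpha$ is regular along $E_v$ if and only if $\alpha_2=0$, that is, if and only if $m_v\wedge\iota_v\alpha=0$. Up to a nonzero factor, the derivation $\alpha\mapsto m_v\wedge\iota_v\alpha$ is the action of $v^2$ on $\wedge^pM_\C$. The statement follows.
\end{proof}

\begin{defn}
The set $\V$ is \textit{admissible} if it spans $N_\Q$, and if the graph with vertex set $\V$, in which $v$ and $w$ are joined when $\omega(v,w)\neq 0$, is connected.
\end{defn}

\begin{lem}\label{lem:sp}
If $\V$ is admissible, then $\mathfrak{g}_\V=\mathfrak{sp}(N_\C,\omega)$.
\end{lem}

\begin{proof}
Order $\V$ so that each vector after the first is joined to an earlier one. By induction it suffices to prove the following. Suppose that $\mathfrak{g}_\V$ contains $\mathrm{Sym}^2W$ and $w^2$, and that $\omega(v,w)\neq 0$ for some $v\in W$. Then it contains $\mathrm{Sym}^2(W+\C w)$.

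For $u\in W$ the bracket $[uv,w^2]$ is a nonzero multiple of
$$\omega(u,w)\,vw+\omega(v,w)\,uw.$$
Taking $u=v$ we get $vw\in\mathfrak{g}_\V$. It then follows that $uw\in\mathfrak{g}_\V$ for every $u\in W$.
\end{proof}

\begin{prop}\label{prop:ihs}
If $\V$ is admissible, then $(X_\V,D_\V)$ is a maximal IHS pair, and its type is the type of $\omega$.
\end{prop}

\begin{proof}
The invariants of the symplectic Lie algebra in $\wedge^\bullet M_\C$ are the polynomials in $\omega$. By Proposition \ref{prop:forms} and Lemma \ref{lem:sp}, the form $\omega$ extends to a logarithmic $2$-form $\sigma$ on $(X_\V,D_\V)$, which generates the algebra of logarithmic forms.

The form $\omega^n$ trivializes $K_{X_\Sigma}+\partial$. By (\ref{eq:crepant}) the form $\sigma^n$ trivializes $K_{X_\V}+D_\V$, so $\sigma$ is everywhere nondegenerate.

Finally, the fixed points of $T$ in $X_\Sigma$ do not lie on any $Z_v$, so they give corners of $(X_\V,D_\V)$. At each of them, the residue form is $\omega$ written in the basis of $N$ spanning the corresponding cone.
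\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

It remains to choose the data.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e_1,\dots,e_{2n}$ be a basis of $N$, and set
$$\omega:=\sum_{i=1}^nd_i\,e^*_{2i-1}\wedge e^*_{2i}.$$
Write $A=\bigoplus_{i=2}^{2n}\Z/a_i\Z$ with $a_i\geq 1$, and consider the set
$$P:=e_1+\bigoplus_{i\geq 2}\Z a_ie_i.$$
All its elements are primitive. Let
$$\V_0:=\{e_1\}\cup\{e_1+a_ie_i\,|\,i\geq 2\}.$$

The set $P$ is Zariski dense in an affine hyperplane missing the origin, so it is not contained in a finite union of linear hyperplanes. Hence there is $w\in P$ such that $\omega(w,v)\neq 0$ for every $v\in\V_0$.

The set $\V:=\V_0\cup\{w\}$ is admissible, and it generates $\Z e_1\oplus\bigoplus_{i\geq 2}\Z a_ie_i$. By Proposition \ref{prop:ihs} and Lemma \ref{lem:pi1}, the pair $(X_\V,D_\V)$ has the required properties.

For $n\geq 2$ there are infinitely many types. Taking $A=0$, the last assertion follows from Theorem \ref{thm:type}.
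\end{proof}

\begin{esem}
For $d\geq 1$ take
$$\omega=e_1^*\wedge e_2^*+d\,e_3^*\wedge e_4^*,\qquad\V=\{e_1,e_2,e_3,e_4,e_1+e_3\}.$$
Blowing up five disjoint surfaces in a toric fourfold, we get an IHS pair of type $(1,d)$ with simply connected open part. These pairs are pairwise inequivalent, and none of them is equivalent to a pair as in Remark \ref{oss:hilb}.
\end{esem}

\section{Fundamental groups}

We now prove Theorem \ref{thm:groups}. Section 4.1 deals with the finite covers of a smooth pair, and section 4.2 with the construction of singular pairs.

\subsection{The case of smooth pairs}

Let $(X,D)$ be ICY or IHS, and let $G$ be a finite quotient of $\pi_1(U)$. Let $\pi:Y\to X$ be the normalization of $X$ in the corresponding cover of $U$, and let $B:=\pi^{-1}(D)$ with its reduced structure. By a \textit{stratum} of $Y$ we mean an irreducible component of the preimage of a stratum of $X$.

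We recall the local structure of $\pi$. Let $y\in Y$, and suppose that $k$ components of $D$ pass through $\pi(y)$. The stabilizer $G_y$ is the image of the local fundamental group $\Z^k$. The germ of $Y$ at $y$ is the product of a simplicial toric germ, on which $G_y$ acts through the torus, and of a smooth germ, on which it acts trivially. In particular:
\begin{enumerate}
\item $Y$ has quotient singularities, its strata are normal, and the map from a stratum $V'$ of $Y$ to its image $V$ is \'etale over $V\setminus D_V$;
\item $G_y$ is abelian and is generated by $k$ elements;
\item $G_y$ preserves every stratum through $y$, and fixes the smallest one pointwise.
\end{enumerate}

If $W'$ is a minimal stratum of $Y$, we let $I(W')\subseteq G$ be the subgroup fixing $W'$ pointwise. It is equal to $G_y$ for every $y\in W'$.

\begin{lem}\label{lem:fixed}
Every element of $G$ lies in $I(W')$ for some minimal stratum $W'$ of $Y$.
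\end{lem}

\begin{proof}
Let $\widetilde{Y}$ be an equivariant resolution of $Y$. By Proposition 2.5 of \cite{Gu}, the pair $(Y,B)$ is ICY or IHS in the singular sense. Its reflexive logarithmic forms of positive degree are then spanned by the volume form in the first case, and by the powers of the symplectic form in the second. All these forms have a pole along $B$. Hence $H^0(\widetilde{Y},\Omega^p_{\widetilde{Y}})=0$, and so $H^p(\widetilde{Y},\mathcal{O}_{\widetilde{Y}})=0$, for every $p>0$.

By the holomorphic Lefschetz formula, every $g\in G$ has a fixed point on $\widetilde{Y}$, and hence on $Y$. By (3) it fixes a stratum pointwise, and this stratum contains a minimal one.
\end{proof}

\begin{lem}\label{lem:conj}
The subgroups $I(W')$, where $W'$ is a minimal stratum of $Y$, are all conjugate in $G$.
\end{lem}

\begin{proof}
The group $G$ is transitive on the strata lying over a given stratum of $X$. By point (2) of Proposition \ref{prop:link} it is enough to consider a stratum $V$ of $X$ with $D_V=W_1\sqcup W_2$, where the $W_i$ are minimal, and to find strata $W_i'$ over $W_i$ such that $I(W_1')=I(W_2')$.

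Let $V'$ be a stratum of $Y$ over $V$. It is a normal finite cover of the manifold $V$, branched only along the smooth divisor $D_V$. Hence $V'$ is smooth, and together with the reduced preimage of $D_V$ it forms a log Calabi--Yau pair. Its boundary is disconnected. By point (1) of Proposition \ref{prop:link}, it has exactly two components $W_1'$ and $W_2'$, and there is a map $q:V'\dashrightarrow R$, with rational curves as general fibers, which is birational on both of them.

The manifold $W_1'$ is an \'etale cover of $W_1$, so its canonical bundle is trivial. It follows that $R$ is not uniruled, so $q$ is the maximal rationally connected fibration of $V'$. In particular, every automorphism of $V'$ induces a birational automorphism of $R$.

Let now $g\in I(W_1')$. By (3) it preserves $V'$, and hence also the other boundary component $W_2'$. It acts trivially on $W_1'$, hence on $R$, hence on $W_2'$. Thus $I(W_1')\subseteq I(W_2')$, and the opposite inclusion holds by symmetry.
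\end{proof}

\begin{prop}\label{prop:inertia}
We have $G=I(W')$ for every minimal stratum $W'$ of $Y$.
\end{prop}

\begin{proof}
By Lemmata \ref{lem:fixed} and \ref{lem:conj}, the group $G$ is the union of the conjugates of $I(W')$. A finite group is never the union of the conjugates of a proper subgroup.
\end{proof}

\subsection{The case of singular pairs}

The previous argument uses that every stabilizer comes from a simple normal crossing point of $(X,D)$. For singular pairs its conclusion fails completely.

\begin{prop}\label{prop:action}
For every finite group $G$ there is an IHS pair $(X,D)$ with simply connected open part $U$, together with an action of $G$ which preserves $\sigma$ and is free on $U$.
\end{prop}

\begin{proof}
By a theorem of Auslander and Kuranishi \cite{AK}, there is a lattice $L\neq 0$ and a free affine action of $G$ on $L_\R/L$ whose linear part is faithful. It extends to a free action on $L\otimes\C^*$, by group automorphisms composed with translations.

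Let $N:=L\oplus L^\vee$, with its canonical alternating form $\omega$. We let $G$ act on
$$T=(L\otimes\C^*)\times(L^\vee\otimes\C^*)$$
by the action above on the first factor, and by the dual of its linear part on the second. This action is free and preserves $\omega$.

The vectors of $N$ with nontrivial stabilizer lie in a finite union of proper subspaces. As $\mathrm{SL}(N)$ is Zariski dense in $\mathrm{SL}(N_\C)$, there is a basis of $N$ avoiding these subspaces. Let $\V_0$ be the union of the orbits of its elements. Choose a primitive vector $w$ with trivial stabilizer such that $\omega(w,v)\neq 0$ for all $v\in\V_0$, and let $\V:=\V_0\cup G\cdot w$. Then $\V$ is admissible, it generates $N$, and $G$ acts freely on it.

Choose the fan of Lemma \ref{lem:fan} to be invariant, so that the action of $G$ extends to $X_\Sigma$. Choose $Z_v$ for one $v$ in each orbit, and set $Z_{gv}:=g(Z_v)$. This is again a fiber of $\chi^{m_{gv}}$ over a point of $\C^*$.

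The action now lifts to $(X_\V,D_\V)$. It is free on the open part, because it is free on $T$ and permutes the disjoint divisors $E_v$ freely. We conclude by Proposition \ref{prop:ihs} and Lemma \ref{lem:pi1}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:groups}}

We only have to collect the previous results.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
(1) The group $\pi_1(U)$ is finite by Remark \ref{oss:known}, so we may apply Proposition \ref{prop:inertia} to $G=\pi_1(U)$. Then $G$ is the stabilizer of a point lying over a minimal stratum. Hence it is abelian and is generated by $c$ elements.

(2) This follows from (1) and from Theorem \ref{thm:main}.

(3) Let $(X,D)$ be as in Proposition \ref{prop:action}. For a subgroup $H\subseteq G$, let $X_H:=X/H$, and let $D_H$ be the reduced image of $D$.

The map $X\to X_H$ is \'etale over $U/H$, so $K_X+D$ is the pull-back of $K_{X_H}+D_H$. Hence $(X_H,D_H)$ is log canonical. As $\sigma$ is invariant, it descends to a reflexive logarithmic symplectic form on $(X_H,D_H)$, whose top power trivializes $K_{X_H}+D_H$. The reflexive logarithmic forms on $(X_H,D_H)$ pull back injectively to $\C[\sigma]$, so they are the polynomials in this form.

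The open part of $(X_G,D_G)$ is the manifold $U/G$, whose fundamental group is $G$. By purity of the branch locus, a connected finite quasi-\'etale cover of $X_G$ is \'etale over $U/G$, so it is one of the $X_H$. Therefore $(X_G,D_G)$ is a singular IHS pair with the required properties.
\end{proof}

\end{document}
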